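\documentclass[10pt]{amsart}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[A comparison principle for the deformed Plancherel growth]
{A comparison principle for the differential model of the deformed
Plancherel growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Strahov's theorem on the limiting diagram in
the differential model of the $q$-deformed Plancherel growth. The
proof rests on the fact that the uniform distance between two
solutions cannot increase. It gives the rate $t^{-1/2}$ with a
constant independent of $q$.
\end{abstract}

\maketitle

\section{Introduction}
A large Young diagram sampled from the Plancherel measure is close,
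after rescaling, to the curve found by Logan and Shepp \cite{logan}
and by Vershik and Kerov \cite{vershik}. Kerov \cite{kerov} recovered
this curve from a deterministic evolution of continual diagrams
governed by the Burgers equation. Strahov \cite{strahov} introduced a
$q$-analog of that evolution. His main theorem states that the
rescaled solutions approach a diagram $\Omega(s;q)$, uniformly in $s$
and $q$, and it describes the $R$-function and the moments of this
diagram.

The purpose of this paper is to give a simpler proof of that theorem.
A first derivative test shows that two solutions never move apart in
the uniform norm. The rescalings of a solution are again solutions,
and their initial diagrams shrink to the empty one. Hence they form a
Cauchy family, with a bound in which $q$ does not appear. The limit is
then read off from the characteristics of the ordinary Burgers
equation.

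\subsection{Background and related works}
\subsubsection{The deformed growth}
The proof in \cite{strahov} goes through the moments. It builds a
$q$-deformation of the Markov--Krein correspondence and finds the
large $t$ behavior of an infinite system of moment equations. It then
derives a quasi-linear equation in the variables $x$ and $q$ for the
limiting $R$-function, and solves that equation. Uniform convergence
of diagrams is inferred from the convergence of moments at each $q$,
with no estimate as $q\to0$ or $q\to1$. The argument below needs none
of these steps, and it supplies the uniform estimate. It uses only
elementary analysis, including the Poisson kernel of a strip.

The associated random diagrams were studied by F\'eray and M\'eliot
\cite{feray} for fixed $q$. Dutta, Mukherjee, Neetu and Parihar
\cite[Section 4]{dutta} considered their limit shape perturbatively
near $q=1$. We know of no other proof of Strahov's theorem.

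\subsubsection{Comparison principles}
Examining the point where the difference of two solutions is largest
is the standard way to compare solutions of Hamilton--Jacobi
equations, see Crandall and Lions \cite{crandall}. The closest
precedents for our use of it concern the Dyson equation, a real form
of the complex Burgers equation. Biler, Karch and Monneau
\cite{biler}, and Bertucci, Debbah, Lasry and Lions \cite{bertucci},
compare distribution functions of its solutions by means of viscosity
solutions. In \cite{biler} comparison is combined with rescaling to
obtain self-similar asymptotics. A static comparison between
transition measures of two diagrams is due to \'Sniady \cite{sniady}.
Here we compare the evolving diagrams themselves, and we do it off the
real axis, where everything is differentiable.

The dynamic equations and the generating series for the moments come
from \cite{kerov,strahov}; we rederive what we need. Bounding a
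support by inverting the characteristic map, as in section
\ref{SecR}, is familiar from Biane's work \cite{biane} on free
convolution with the semicircle law.

\subsection{Statement of the main result}
\subsubsection{The differential model}
A \emph{continual diagram} is a $1$-Lipschitz function $w$ on $\R$
with $w(s)=|s|$ for large $|s|$. Its \emph{charge}
$\sigma(s)=\frac12(w(s)-|s|)$ is nonnegative, $1$-Lipschitz and
compactly supported. Its \emph{area} is $A=\int\sigma(s)ds$, and its
\emph{Rayleigh measure} is $\tau=\frac12w''=\delta_0+\sigma''$, in the
sense of distributions. Let $0<q<1$, and write $\rho=\ln q^{-1}$
throughout. The $R$-function and the moments of $w$ are
\begin{gather*}
R_w(x;q)=\frac{1-q}{1-q^x}
\exp\left[-\rho\int\frac{\sigma'(s)\,ds}{1-q^{x-s}}\right],\\
p_n[w;q]=\int q^{-ns}\tau(ds)=1+n^2\rho^2\int q^{-ns}\sigma(s)\,ds,
\qquad n=1,2,\ldots
\end{gather*}
A \emph{continual tableau} is a family of diagrams $w(\cdot,t)$,
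$t\geq t_0$, which is continuous and nondecreasing in $t$. We call it
a \emph{solution with parameter $q$} if
\begin{equation}\label{dyn}
\frac{\partial}{\partial t}\int\frac{\sigma(s,t)\,ds}{1-q^{x-s}}
=\frac{1}{1-q^x}
\exp\left[-\rho\int\frac{\partial_s\sigma(s,t)\,ds}{1-q^{x-s}}\right].
\end{equation}
On each bounded time interval this is required for all sufficiently
large real $x$. Equation (\ref{dyn}) is the first of the three
equivalent dynamic equations of \cite{strahov}; the other two appear
in proposition \ref{PropDyn}. We denote by
$$
\mathbf{h}_n(y_1,\ldots,y_n)=\sum_{m_1+2m_2+\cdots+nm_n=n}\;
\prod_{j=1}^n\frac{y_j^{m_j}}{j^{m_j}m_j!}
$$
the coefficient of $z^n$ in $\exp\sum_{j\geq1}y_jz^j/j$.

\subsubsection{The limiting diagram}
\begin{thm}\label{Main}
For each $q\in(0,1)$ let $w(s,t;q)$, $t\geq t_0$, be a solution with
parameter $q$. Suppose that the charges at time $t_0$ vanish outside
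an interval $[a,b]$ independent of $q$.\\
\textbf{Claim 1.} There are continual diagrams $\Omega(\cdot;q)$ such
that
\begin{equation}\label{rate}
\left|\frac{1}{\sqrt t}\,w\left(s\sqrt t,t;q^{1/\sqrt t}\right)
-\Omega(s;q)\right|\leq\frac{b-a+2\sqrt{|t_0|}}{\sqrt t}
\end{equation}
for all $s\in\R$, all $q\in(0,1)$, and all $t>\max(t_0,0)$.\\
\textbf{Claim 2.} The diagram $\Omega(\cdot;q)$ is determined by the
function $R=R_{\Omega(\cdot;q)}(x;q)$. This function satisfies
\begin{equation}\label{limitR}
R\left(1-q^{\,x-\frac{\ln q^{-1}}{1-q}R}\right)=1-q,
\end{equation}
and it is the only solution which is analytic in $z=q^x$ at $z=0$.\\
\textbf{Claim 3.} We have $p_n[\Omega(\cdot;q);q]=y_n(\ln^2q)$, where
$\{y_n\}_{n\geq1}$ is the solution of
\begin{equation}\label{ode}
\frac{dy_n}{d\varsigma}=n^2\,\mathbf{h}_n(y_1,\ldots,y_n),
\qquad n=1,2,\ldots,
\end{equation}
with $y_n(0)=1$ for all $n$.
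\end{thm}

\begin{rem}
This is the main theorem of \cite{strahov}, with a rate added in
Claim 1. Three conventions deserve a comment.

1) In \cite{strahov} a single interval $[a,b]$ is written for all $t$
and $q$. Since the area grows linearly in $t$, we impose it at the
initial time only. Some uniformity in $q$ of the initial data is
necessary: by (\ref{rate}), the solutions $w(s,t+\rho^{-2};q)$ have a
different limit, of area $1+\rho^{-2}$.

2) Our diagrams have center $0$. This is also used in \cite{strahov},
in the form $\int\sigma'(s)ds=0$, to make the dynamic equations
equivalent.

3) The factor $1-q$ in $R_w$ is part of the definition in
\cite{strahov}, and is needed for (\ref{limitR}), although it is
missing from the display in Claim 2 there.
\end{rem}

\section{Continual tableaux}
In this section $q$ is fixed. The subscripts $x,t,u,v$ denote partial
derivatives.

\subsection{The potential of a diagram}
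Given a diagram $w$, put
$$
k(x)=\frac{\rho}{1-q^x},\qquad G(x)=\int k(x-s)\sigma(s)\,ds,\qquad
r(x)=k(x)e^{-G'(x)}.
$$
We call $G$ the \emph{potential} of $w$. Integration by parts gives
$r=\frac{\rho}{1-q}R_w$. If a compact interval $I$ contains $0$ and
the support of $\sigma$, then $G$ and $r$ are holomorphic in the
connected domain $V=\{|\IM x|<2\pi/\rho\}\setminus I$. Expanding $k$
in a geometric series, we find for large real $x$
\begin{equation}\label{series}
G(x)=\rho A+\sum_{n\geq1}\frac{p_n-1}{n^2\rho}\,q^{nx},\qquad
r(x)=\rho\exp\sum_{n\geq1}\frac{p_n}{n}\,q^{nx}.
\end{equation}

For $0<v\leq\pi/\rho$ the function
$$
P(u,v)=-\frac1\pi\IM k(u+iv)
=\frac{\rho}{2\pi}\,\frac{\sin\rho v}{\cosh\rho u-\cos\rho v}
$$
is the Poisson kernel of the strip $0<\IM x<\pi/\rho$ for its lower
edge. It is nonnegative, its integral in $u$ is $1-\rho v/\pi$, and it
is an approximate identity as $v\downarrow0$. Therefore
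\begin{equation}\label{poisson}
-\frac1\pi\IM G(u+iv)=\int P(u-s,v)\sigma(s)\,ds
\longrightarrow\sigma(u)\qquad\text{as } v\downarrow0.
\end{equation}

\subsection{Dynamic equations}
Consider a solution for $t_0\leq t\leq T$. By monotonicity, an
interval $I$ chosen for the time $T$ serves for all earlier times.

\begin{prop}\label{PropDyn}
For $x\in V$ we have
\begin{equation}\label{HJ}
G_t=r=ke^{-G_x},\qquad r_t+rr_x=0,
\end{equation}
and $\IM r\leq0$ when $0<\IM x<\pi/\rho$. Moreover,
\begin{equation}\label{moments}
\frac{dA}{dt}=1,\qquad
\frac{dp_n}{dt}=n^2\rho^2\,\mathbf{h}_n(p_1,\ldots,p_n).
\end{equation}
\end{prop}
\begin{proof}
Equation (\ref{dyn}) says that
$G(x,t)-G(x,t_0)=\int_{t_0}^tr(x,t')dt'$ for large real $x$. Both
sides are holomorphic in $V$, so they agree in $V$. Hence $G_t=r$, and
$r_t=-rG_{xt}=-rr_x$. Since $\sigma$ is nondecreasing in $t$, so is
$-\IM G$ in the strip, by (\ref{poisson}). This gives $\IM r\leq0$. To
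obtain (\ref{moments}), insert (\ref{series}) into the integral
identity and compare coefficients.
\end{proof}

\subsection{Comparison of solutions}
\begin{lem}\label{Compare}
Let $w_1,w_2$ be solutions with the same parameter $q$, and let
$m\geq0$. If $\sigma_1-\sigma_2\leq m$ on $\R$ at time $t_0$, then the
same is true at every time $T>t_0$.
\end{lem}
\begin{proof}
Put $D=G_1-G_2$, and for $0<v\leq\pi/\rho$ put
$$
U(u,v,t)=-\frac1\pi\IM D(u+iv,t)
=\int P(u-s,v)\,(\sigma_1-\sigma_2)(s,t)\,ds.
$$
By (\ref{poisson}) it suffices to show that $U\leq m$ at time $T$. If
this fails, then for some $\varepsilon,\delta>0$ the function
$U-\delta(t-t_0)$ exceeds $m$ somewhere in the region
$$
u\in\R,\qquad\varepsilon\leq v\leq\pi/\rho,\qquad t_0\leq t\leq T.
$$
It attains its maximum over this region, because $U\to0$ uniformly as
$|u|\to\infty$. We have $U\leq m$ for $t=t_0$, and $U=0$ for
$v=\pi/\rho$. Thus $t>t_0$ and $v<\pi/\rho$ at the point of maximum,
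and there
$$
U_u=0,\qquad U_v\leq0,\qquad U_t\geq\delta.
$$
By the Cauchy--Riemann equations, $D_x=-\pi(U_v+iU_u)$ is real and
nonnegative at this point. By (\ref{HJ}), $r_1=\theta r_2$ with
$\theta=e^{-D_x}\in(0,1]$. Hence
$$
\pi U_t=-\IM(r_1-r_2)=(1-\theta)\IM r_2\leq0,
$$
which is a contradiction.
\end{proof}

\section{The asymptotics of solutions}
We now prove theorem \ref{Main}. Fix $q$, and for $L>0$ define
$$
w^L(s,t)=\frac1L\,w\left(Ls,\,t_0+L^2t;\,q^{1/L}\right),
\qquad t\geq0.
$$
The kernel with parameter $q^{1/L}$, evaluated at $Lx$, equals
$k(x)/L$. So the potential of $w^L$ with parameter $q$ is
$G^L(x,t)=L^{-1}G(Lx,t_0+L^2t;q^{1/L})$, and it satisfies
$G^L_t=ke^{-G^L_x}$. Thus all the $w^L$ are solutions with the same
parameter $q$. Their initial charges vanish outside $[a/L,b/L]$ and
are $1$-Lipschitz, so
\begin{equation}\label{initial}
0\leq\sigma^L(s,0)\leq\frac{b-a}{2L}.
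\end{equation}

\subsection{Uniform convergence}
\begin{proof}[Proof of (\ref{rate})]
Lemma \ref{Compare} and (\ref{initial}) give
$$
-\frac{b-a}{M}\leq w^L(s,1)-w^M(s,1)\leq\frac{b-a}{L}
\qquad\text{for all } L,M>0.
$$
Therefore $\Omega(s;q)=\lim_{M\to\infty}w^M(s,1)$ exists, is
$1$-Lipschitz, and satisfies
\begin{equation}\label{cauchy}
0\leq w^L(s,1)-\Omega(s;q)\leq\frac{b-a}{L}.
\end{equation}
Take $L=\sqrt t$. It remains to pass from the time $t_0+t$ to the time
$t$. The difference $f$ of the charges of $w(\cdot,\cdot\,;q^{1/L})$
at these two times is $1$-Lipschitz and of constant sign. By
(\ref{moments}), $(\max|f|)^2\leq\int|f|\,ds=|t_0|$. So the two
diagrams differ by at most $2\sqrt{|t_0|}$, and (\ref{rate}) follows.
\end{proof}

To complete Claim 1 we must check that $\Omega(s;q)=|s|$ for large
$|s|$. The same computation gives Claim 2.

\subsection{The support and the $R$-function of the limiting
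diagram}\label{SecR}
\begin{proof}[Proof of Claims 1 and 2]
Let $L$ be large, and put $g_L(\xi)=r^L(\xi,0)$ for real $\xi$ with
$|\xi|\geq2$. This function has the sign of $\xi$. The functions
$k,k',k''$ are bounded on $\R\setminus(-1,1)$, and the initial charges
shrink to zero in height and in support. Hence $g_L\to k$ and
$g_L'\to k'$ uniformly on $|\xi|\geq2$. On this set
$$
|k(\xi)|\leq k(2),\qquad
|k'(\xi)|=\frac{\rho^2}{4\sinh^2(\rho\xi/2)}\leq\frac1{\xi^2}
\leq\frac14.
$$
Put $B=3+k(2)$. For all large $L$ the map $\xi\mapsto\xi+g_L(\xi)$
thus has positive derivative and sends $\pm2$ into $(-B,B)$. It
therefore has a real analytic inverse $\xi_L(x)$ on $|x|>B$.

If $|\xi|$ is large enough, depending on $L$, the line
$x=\xi+tg_L(\xi)$, $0\leq t\leq1$, avoids the support of $\sigma^L$.
By the Burgers equation in (\ref{HJ}), the difference
$\eta(t)=r^L(\xi+tg_L(\xi),t)-g_L(\xi)$ satisfies $\eta'=-r^L_x\eta$.
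Since $\eta(0)=0$, we get
\begin{equation}\label{char}
r^L\bigl(\xi+g_L(\xi),1\bigr)=g_L(\xi).
\end{equation}
Equivalently, for large $|x|$,
$$
G^L_x(x,1)=\ln\frac{k(x)}{g_L(\xi_L(x))}.
$$
The right-hand side is real valued and analytic on the whole of
$|x|>B$. Thus $G^L(\cdot,1)$ continues analytically along both
half-lines, with real values. By (\ref{poisson}), $\sigma^L(s,1)=0$
for $|s|>B$. Since $B$ is independent of $L$, we obtain
$\Omega(s;q)=|s|$ for $|s|>B$. This completes Claim 1.

Both sides of (\ref{char}) are now analytic on $|\xi|>B$, so
(\ref{char}) holds there. Let
$r=\frac{\rho}{1-q}R_{\Omega(\cdot;q)}$. By (\ref{cauchy}) and the
bound on the supports, $r^L(\cdot,1)\to r$ locally uniformly in the
domain $V$ corresponding to $I=[-B,B]$. In the limit (\ref{char})
becomes $r(\xi+k(\xi))=k(\xi)$. With $x=\xi+k(\xi)$ this reads
$r=k(x-r)$, that is,
\begin{equation}\label{limitr}
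r\left(1-q^{x-r}\right)=\rho.
\end{equation}
By analytic continuation, (\ref{limitr}) holds off any interval which
supports the charge of $\Omega(\cdot;q)$. It is the same equation as
(\ref{limitR}).

In terms of $z=q^x$ the equation is $r(1-ze^{\rho r})=\rho$. By the
implicit function theorem it has just one solution analytic at $z=0$.
Finally, by (\ref{series}) the $R$-function of a diagram determines
$\int q^{-ns}\sigma(s)ds$ for all $n\geq1$. These integrals determine
$\sigma$, by the Weierstrass approximation theorem in the variable
$q^{-s}$.
\end{proof}

\subsection{The moments of the limiting diagram}
\begin{proof}[Proof of Claim 3]
The $n$th equation of (\ref{ode}) expresses $y_n'-ny_n$ as a
polynomial in $y_1,\ldots,y_{n-1}$. So the system has a unique global
solution for any initial values, and $y_n(\varsigma)$ depends
continuously on $y_1(0),\ldots,y_n(0)$. By (\ref{moments}), the
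moments $p_n[w^L(\cdot,t);q]$ solve (\ref{ode}) in the variable
$\varsigma=\rho^2t$. As $L\to\infty$, their values at $t=0$ tend to
$1$, by (\ref{initial}). Their values at $t=1$ tend to
$p_n[\Omega(\cdot;q);q]$, by (\ref{cauchy}) and the bound on the
supports. Hence $p_n[\Omega(\cdot;q);q]=y_n(\rho^2)$.
\end{proof}

\begin{rem}
For a general diagram $\tau$ is only a distribution. For
$\Omega(\cdot;q)$ it is a probability measure, so the moments in
Claim 3 are ordinary integrals. Indeed, the logarithmic derivatives of
$r=ke^{-G'}$ and of $1-\rho/r=q^{x-r}$ give
$$
\int k(x-s)\tau(ds)-\rho=-\frac{r'}{r}
=\left(\frac{1}{r-\rho}-r\right)^{-1}.
$$
In the strip $0<\IM x<\pi/\rho$ the function $r$ inherits the
inequality $\IM r\leq0$ from $r^L$. So the right-hand side has
nonpositive imaginary part, that is, $\int P(u-s,v)\tau(ds)\geq0$.
Letting $v\downarrow0$ we obtain $\tau\geq0$, and the total mass of
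$\tau=\delta_0+\sigma''$ is $1$.
\end{rem}

\end{document}
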